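\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\PMV}{\var{\Psi MV}}
\newcommand{\PPMV}{\var{P\Psi MV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\reg}{\mathsf{r}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Wr}{\mathbin{\mathrm{wr}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Sp}{Sp}

\title{Rotation numbers and varieties of pseudo MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

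\begin{abstract}
We classify the varieties of pseudo MV-algebras generated by simple algebras,
and the top varieties of Dvure\v{c}enskij and Holland. Both correspond to the
closed down-sets of one explicit ordered space, built from rotation numbers of
circle homeomorphisms. The lattice of all varieties of pseudo MV-algebras
splits accordingly into intervals. We show that each interval either is a
single variety or contains a copy of the lattice of varieties of
$\ell$-groups, and we decide which case occurs. We then determine the finitely
based top varieties, and prove that a variety is proper if and only if its
commutators are bounded by a fixed power of the unit.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this article is the description, by Botur and
Kowalski~\cite{BK}, of the varieties of pseudo MV-algebras generated by kites.
Behind it stands the problem of finding a noncommutative version of Komori's
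classification of varieties of MV-algebras~\cite{Kom81}, a part of the study
of unital $\ell$-groups called for in~\cite[Problem 1.53]{BGKM}. A plain list
of all varieties cannot be expected, since the lattice of varieties of
$\ell$-groups occurs already among the varieties generated by kites. One can
ask instead for a classification of everything that does not depend on that
lattice, and for the exact places where it enters.

A framework for this was set up by Dvure\v{c}enskij and
Holland~\cite{DH07,DH09}. They attached to a pseudo MV-algebra its primitive
quotients, called \emph{top components}, and showed that the algebras whose
top components lie in a given variety form a variety, called a \emph{top
variety}. Top varieties with commutative top components were studied in Di
Nola, Dvure\v{c}enskij, Tsinakis~\cite{DDT08} and
Dvure\v{c}enskij~\cite{Dvu08}. Holland~\cite{Hol09} proved that there are
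continuum many top varieties. To our knowledge no classification was known,
either of top varieties or of the equational theories of simple algebras.
We give both. Our main tools are McCleary's theorem on primitive ordered
permutation groups~\cite{McC72,McC73}, which also underlies the work on top
varieties just cited, and Poincar\'e's rotation number.

In Section~\ref{sec:frames} we assign a \emph{type} to every primitive
algebra. Apart from the commutative and the doubly transitive cases, a type is
a positive real number, the rotation number of the unit, together with a count
of sign changes when this number is rational. Section~\ref{sec:primitive}
shows that the type is a complete invariant of the equational theory, and that
inclusion between the generated varieties is given by an explicit order on
types (Theorem~\ref{thm:types}).

Section~\ref{sec:spectra} deals with arbitrary varieties. The types occurring
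in a variety form its \emph{spectrum}, and we determine all spectra
(Theorem~\ref{thm:spectra}). The varieties with a given spectrum form an
interval. Its bottom is generated by simple algebras, and its top is a top
variety. The whole lattice of perfectly generated varieties considered
in~\cite{BK} is the interval belonging to the least nonempty spectrum.

In Section~\ref{sec:rigid} we find exactly when a variety is determined by its
spectrum, and show that every other interval contains a copy of the lattice of
varieties of $\ell$-groups (Theorem~\ref{thm:rigid}). For instance, the simple
algebra given by an irrational rotation of the circle generates a top variety,
and so this one algebra generates, among much else, all perfect pseudo
MV-algebras.

Section~\ref{sec:bases} identifies the finitely based top varieties and gives
a counterpart of Holland's theorem~\cite{Hol76} on the largest proper variety
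of $\ell$-groups. For pseudo MV-algebras its role is played by an infinite
chain: every proper variety satisfies $x^{-1}y^{-1}xy\le u^n$ for some $n$.
A decomposition of a subvariety lattice into intervals in a similar spirit was
recently obtained for distributive $\ell$-pregroups by Galatos and
Santschi~\cite{GS26}.

\section{Preliminaries}

Background on $\ell$-groups and ordered permutation groups can be found
in~\cite{KM94,Gla81}. As in~\cite{BK}, the varieties of pseudo MV-algebras,
MV-algebras and $\ell$-groups are $\PMV$, $\var{MV}$ and $\var{LG}$, the
variety generated by perfect pseudo MV-algebras is $\PPMV$, and $\Lambda(\cV)$
is the subvariety lattice of $\cV$. The lattice $\Lambda(\var{LG})$ has the
cardinality of the continuum (see~\cite{KM94}).

Maps act on the left, and \emph{monotone} means weakly order preserving. The
automorphisms of a chain $\Omega$ form an $\ell$-group $\Aut(\Omega)$ under
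the pointwise order. It is an $\ell$-subgroup of $\Aut(\overline\Omega)$,
where $\overline\Omega$ is the Dedekind completion, taken without endpoints.
If $\Omega$ is dense, then $\overline\Omega$ is connected, its closed bounded
intervals are compact, and each nontrivial such interval maps monotonically
onto $[0,1]$. We call $x\in\Aut(\Omega)$ \emph{coterminal} if for all
$\alpha,\beta$ there is $n\ge0$ with $x^n\alpha>\beta$.

\subsection{Pseudo MV-algebras and unital $\ell$-groups}
By Dvure\v{c}enskij~\cite{Dvu02}, sending an $\ell$-group $G$ with a strong
unit $u$ to its interval $[u^{-1},e]$ is a categorical equivalence with
$\PMV$. We identify the two sides, so an \emph{algebra} will be a unital
$\ell$-group $\mathbf G=(G,u)$. Subalgebras are $\ell$-subgroups containing
$u$, and homomorphic images are quotients by $\ell$-ideals. A product or
ultraproduct of algebras is the convex $\ell$-subgroup generated by the unit
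in the \emph{full} product or ultraproduct of the $\ell$-groups. Subvarieties
of $\PMV$ are the classes defined by $\ell$-group identities with the constant
$u$ (see~\cite[Theorem 3.1]{DH07}).

\subsection{Transitive and primitive algebras}
A nontrivial algebra is \emph{transitive} if it is an $\ell$-subgroup of some
$\Aut(\Delta)$ acting transitively on $\Delta$. Then $u$ is coterminal. By
Holland~\cite{Hol63}, every algebra is a subdirect product of transitive ones.
Point stabilisers are prime, so a transitive algebra is finitely subdirectly
irreducible. Hence J\'onsson's Lemma~\cite{Jon67} applies to it: if it belongs
to $V(\mathcal K)$, then it belongs to $HSP_U(\mathcal K)$.

A transitive algebra is \emph{primitive} if its point stabilisers are maximal
proper convex $\ell$-subgroups. The \emph{top components} of an algebra are
its primitive homomorphic images. Every maximal convex $\ell$-subgroup $M$ of
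$G$ gives one, by the action on the chain $G/M$ of left cosets. In particular,
simple algebras are primitive.

\begin{prop}[McCleary~\cite{McC72,McC73}; see {\cite[Chapter 4]{Gla81}}]
\label{prop:mcc}
An algebra acting faithfully and transitively on $\Omega$ is primitive if and
only if one of the following mutually exclusive cases holds.
\begin{enumerate}
\item It is \emph{regular}: a subgroup of $\R$ acting on itself.
\item It is \emph{doubly transitive}: $\Omega$ is dense, and any pair
$\alpha_1<\alpha_2$ can be mapped to any pair $\beta_1<\beta_2$.
\item It is \emph{periodic}: $\Omega$ is dense, and some coterminal
$z\in\Aut(\overline\Omega)$ commuting with $G$ has the following property.
\begin{itemize}
\item[(P)] If $\alpha_1<\dots<\alpha_k<z\alpha_1$ and
$\beta_1<\dots<\beta_k<z\beta_1$, with all $\alpha_i,\beta_i\in\Omega$, then
some element of $G$ maps each $\alpha_i$ to $\beta_i$.
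\end{itemize}
\end{enumerate}
\end{prop}

The map $z$ in (3) is the \emph{period}. By (P), the points of
$\overline\Omega$ fixed by the stabiliser of $\alpha\in\Omega$ are exactly the
$z^n\alpha$, $n\in\Z$. In case (2) the only such point is $\alpha$.

\begin{prop}[{\cite[Theorem 4.8]{DH07}}]\label{prop:dh}
Every doubly transitive algebra generates $\PMV$.
\end{prop}

Call an $\ell$-ideal \emph{small} if all its elements lie below $u$.

\begin{lemma}\label{lem:small}
A small $\ell$-ideal is contained in every maximal convex $\ell$-subgroup. If
$\mathbf G$ is transitive on $\Delta$, then it has a small $\ell$-ideal $N$
such that $\mathbf G/N$ is primitive on a chain $\Omega$, and there is a
monotone equivariant surjection $\Delta\to\Omega$.
\end{lemma}

\begin{proof}
Let $N$ be small and $M$ maximal. If $N\not\subseteq M$, then $NM=G$. So
$u^2=nm\le um$ for some $n\in N$ and $m\in M$, giving $u\in M$, which is
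impossible. For the second part, take a maximal $M$ containing a point
stabiliser. Let $\pi\colon\Delta\to\Omega=G/M$ be the natural map and $N$ the
kernel of the action on $\Omega$. For $n\in N$ and $\delta\in\Delta$ we have
$\pi n\delta=\pi\delta<\pi u\delta$, so $n\le u$.
\end{proof}

\section{Frames and their types}\label{sec:frames}

\begin{defin}
A \emph{frame} is a triple $(\Theta,u,z)$, where $u$ and $z$ are commuting
coterminal automorphisms of a nonempty chain $\Theta$. Its \emph{algebra} is
the centraliser of $z$ in $\Aut(\Theta)$, with unit $u$.
\end{defin}

Fix $\theta_0\in\Theta$, and let $\fl\theta$ be the largest integer $k$ with
$z^k\theta_0\le\theta$. If $x$ commutes with $z$, then
\begin{equation}\label{eq:floor}
0\le\fl{x\theta}-\fl\theta-\fl{x\theta_0}\le1
\qquad\text{for all }\theta\in\Theta.
\end{equation}
It follows that every coterminal element of the centraliser is a strong unit.
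It also follows that the \emph{rotation number}
$\rot x=\lim_n\fl{x^n\theta_0}/n$ exists, does not depend on $\theta_0$, and
lies between $\fl{x\theta_0}$ and $\fl{x\theta_0}+1$. We do not reduce it
modulo $1$. As on the real line (see~\cite{Ghy01}), $\rot$ is monotone and is
additive on commuting elements, $x$ is coterminal if and only if $\rot x>0$,
and $x$ has bounded orbits if $\rot x=0$.

The rotation number of the frame is $\rho=\rot u>0$. Suppose that $\rho=p/q$
in lowest terms. Choose integers $a,b$ with $ap+bq=1$, and put
\begin{equation}\label{eq:gh}
g=u^qz^{-p},\quad h=u^az^b,\qquad\text{so that}\qquad
u=g^bh^p,\quad z=g^{-a}h^q.
\end{equation}
Then $\rot g=0$ and $\rot h=1/q$. The \emph{sign} of $\theta$ is $+$, $0$ or
$-$ according as $g\theta>\theta$, $g\theta=\theta$ or $g\theta<\theta$. It
can be read off by comparing $u^{q'}\theta$ with $z^{p'}\theta$, for any
positive integers with $p'/q'=\rho$. Signs are preserved by $u$ and $z$. If
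both nonzero signs occur, then for $x\in\{u,h\}$ we let
$\alt(x)\in\{1,2,\dots,\omega\}$ be the supremum of all $k$ for which there
are points
\[
\theta_1<\theta_2<\dots<\theta_{2k}<x\theta_1
\qquad\text{with signs }+,-,\dots,+,-.
\]
A \emph{run} is a maximal set of constant sign that is convex within the set
of points of nonzero sign.

\begin{lemma}\label{lem:alt}
If both nonzero signs occur, then $\alt(u)=p\cdot\alt(h)$. These numbers are
infinite if and only if some bounded interval meets infinitely many runs.
\end{lemma}

\begin{proof}
Let $x\in\{u,h\}$. If a bounded interval meets infinitely many runs, then so
does $[\theta_0,x\theta_0)$, and $\alt(x)=\omega$. Otherwise the runs form a
copy of $\Z$ with alternating signs, and $x$ shifts it by $2\alt(x)$. The map
$g$ preserves every run, since all points between $\theta$ and $g\theta$ have
the sign of $\theta$. Now use $u=g^bh^p$.
\end{proof}

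For rational $\rho$, the \emph{index} of the frame is $0$ if all signs are
$0$. It is $+$ or $-$ if that is the only nonzero sign occurring, and it is
$\alt(u)$ if both occur. For irrational $\rho$ the index is $\omega$ by
convention. Indices are ordered by
\[
0<\pm<1<2<\dots<\omega,
\]
with $+$ and $-$ incomparable. The \emph{type} of a frame is the pair
$(\rho,s)$, where $s$ is its index. The next lemma is immediate from the
definitions. For (2), note that the conditions witnessing a nonzero index are
open.

\begin{lemma}\label{lem:easy}
Let $(\Theta,u,z)$ be a frame.
\begin{enumerate}
\item Replacing $z$ by $z^n$, $n\ge1$, divides the rotation number by $n$, and
changes neither the signs nor the index.
\item If $\Theta$ is dense, then $(\overline\Theta,u,z)$ has the same type.
\item Let $\pi$ be a monotone map into a frame $(\Theta',u',z')$, with
$\pi u=u'\pi$ and $\pi z=z'\pi$. Then the rotation numbers agree, and $\theta$
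has the sign of $\pi\theta$ whenever that sign is nonzero.
\end{enumerate}
\end{lemma}

\begin{defin}\label{def:types}
The poset $\TT$ of \emph{types} consists of
\begin{itemize}
\item the \emph{regular types} $\reg_1,\reg_2,\dots,\reg_\infty$;
\item the \emph{circle types} $(\rho,s)$ for real $\rho>0$, where $s=\omega$
if $\rho$ is irrational, and $s\in\{0,+,-,p,2p,3p,\dots,\omega\}$ if
$\rho=p/q$ in lowest terms;
\item a largest element $\top$.
\end{itemize}
We put $\reg_m\le\reg_n$ if $m\mid n$ or $n=\infty$. Every regular type lies
below every circle type. Finally,
\[
(\rho',s')\le(\rho,s)\quad\Longleftrightarrow\quad
\rho'/\rho\text{ is an integer and }s'\le s.
\]
\end{defin}

The \emph{type of a primitive algebra} is $\reg_n$ for $(\Z,n)$, it is
$\reg_\infty$ for a dense subgroup of $\R$, and it is $\top$ for a doubly
transitive algebra. For a periodic algebra it is the type of the frame
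$(\overline\Omega,u,z)$. Until Theorem~\ref{thm:types}, which shows that the
choice does not matter, a primitive algebra comes with a chosen primitive
action.

\begin{example}
Let $z_0(t)=t+1$, and let $\HH$ be the centraliser of $z_0$ in $\Aut(\R)$,
that is, the group of lifts of orientation preserving homeomorphisms of the
circle. For coterminal $f\in\HH$, the algebra $\mathbf H_f=(\HH,f)$ is
periodic, and we refer to its type as the type of $f$. It is also simple: if
$x>e$, then a finite join of conjugates of $x$ by translations moves every
point, and so is a strong unit.
\end{example}

\begin{lemma}\label{lem:real}
Every circle type is the type of some $f\in\HH$. The algebra of any frame of
type $\tau$ belongs to $V\{\mathbf H_f: f\text{ has type }\tau\}$.
\end{lemma}

\begin{proof}
For irrational $\rho$, take the translation by $\rho$. For $\rho=p/q$, take
$h=z_0$ and any $g\in\HH$ that has a fixed point and the required pattern of
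signs, and define $u,z$ by~\eqref{eq:gh}. Then conjugate $z$ to $z_0$, as is
possible for every coterminal automorphism of $\R$.

Now let $G$ be a countable $\ell$-subgroup of the algebra of $(\Theta,u,z)$,
containing $u$ and $z$. Choose a countable $G$-invariant subset of $\Theta$ on
which $G$ acts faithfully, and which contains points witnessing the index.
Replace each of its points by a copy of $\mathbb Q$, with $G$ permuting the
copies rigidly, and take the completion. The result is a frame of type $\tau$
on a copy of $\R$. So $(G,u)$ embeds in some $\mathbf H_f$ with $f$ of type
$\tau$.
\end{proof}

\section{Varieties generated by primitive algebras}\label{sec:primitive}

We first show that a periodic algebra can imitate every $\mathbf H_f$ with the
same rotation number and no larger index.

\begin{lemma}\label{lem:approx}
Let $(\Theta,u,z)$ be a frame of type $(\rho,s)$, with $\Theta$ dense and
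complete. Let $f\in\HH$ have type $(\rho,s')$, where $s'\le s$. Then there are
monotone maps $\pi_n\colon\Theta\to\R$ with dense images, and
$f_n,z_n\in\Aut(\R)$, such that
\[
\pi_nu=f_n\pi_n,\qquad \pi_nz=z_n\pi_n,
\]
and $f_n\to f$, $z_n\to z_0$ locally uniformly.
\end{lemma}

\begin{proof}
Suppose first that $\rho$ is irrational. Poincar\'e's map
\[
\varphi(\theta)=\sup\{\rot x: x\in\langle u,z\rangle,\ x\theta_0\le\theta\}
\]
is monotone and satisfies $\varphi(x\theta)=\varphi(\theta)+\rot x$ for
$x\in\langle u,z\rangle$. So it has dense image. Let $\varphi_0$ be the
corresponding map for $(\R,f,z_0)$. The group $\langle f,z_0\rangle$ acts
freely on $\R$, and $\rot$ is injective on it.

Let $E\subset\R$ be finite. Choose representatives $t_1<\dots<t_k$ of the
orbits meeting $E$, in such a way that
$\varphi_0(t_i)-\varphi_0(t_j)\in\Z+\rho\Z$ only if
$\varphi_0(t_i)=\varphi_0(t_j)$. For $x\in\langle f,z_0\rangle$ put
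\[
\psi(xt_i)=\varphi_0(xt_i)+i\delta.
\]
If $\varphi_0(xt_i)=\varphi_0(yt_j)$, then $x=y$, so $xt_i$ and $yt_j$ are
ordered as $i$ and $j$ are. Hence, for small $\delta>0$, the map $\psi$ is
strictly increasing on the discrete periodic set $(E\cup fE)+\Z$. Extend it
from this set to an element $\psi\in\HH$. Then $t\mapsto\psi^{-1}(\psi t+\rho)$
agrees with $f$ on $E$. Let $E$ run through an increasing sequence of finite
sets exhausting $\mathbb Q$, and let $\psi_n$ be the resulting maps. Then
$\pi_n=\psi_n^{-1}\varphi$, $f_n(t)=\psi_n^{-1}(\psi_nt+\rho)$ and $z_n=z_0$
are as required.

Now let $\rho=p/q$. Let $g,h$ and $g_0,h_0$ be given by~\eqref{eq:gh} for the
two frames. After a change of coordinate on $\R$ we may assume that
$h_0(t)=t+1$. By~\eqref{eq:gh} it suffices to find, for small $\varepsilon>0$,
a map $g_\varepsilon\in\Aut(\R)$ commuting with $h_0$ and within
$2\varepsilon$ of $g_0$, and a monotone surjection $\pi\colon\Theta\to\R$ with
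\[
\pi h=h_0\pi,\qquad \pi g=g_\varepsilon\pi.
\]
If $s=0$, then $g$ and $g_0$ are identity maps. It is then enough to map
$[\theta_0,h\theta_0]$ monotonically onto $[0,1]$ and extend using $h$.

Let $s\ne0$. Both $g$ and $g_0$ have bounded orbits, hence fixed points. Call
a component of $\{\theta:g\theta\ne\theta\}$ a \emph{bump}. A bump is a
bounded open interval of constant sign, on which $g$ or $g^{-1}$ is
coterminal. We claim that there are fixed points $c_0<\dots<c_m=c_0+1$ of
$g_0$, and bumps $I_1<\dots<I_m<hI_1$, such that on $[c_{j-1},c_j]$ we have
$g_0t\ge t-\varepsilon$ if $I_j$ is positive, and $g_0t\le t+\varepsilon$ if
$I_j$ is negative.

If $s'\in\{0,+,-\}$, take $m=1$ and one bump of a suitable sign, which exists
as $s'\le s\neq0$. Otherwise, for small $\varepsilon$, the sets
$E^\pm=\{t:\pm(g_0t-t)\ge\varepsilon\}$ are nonempty, closed, periodic and
disjoint. They are therefore at a positive distance from each other. So there
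are fixed points $c_0<\dots<c_{2k}=c_0+1$ such that the intervals between them
alternately meet $E^+$ but not $E^-$, and $E^-$ but not $E^+$. By
Lemma~\ref{lem:alt} we have $k\le\alt(h_0)\le\alt(h)$, which gives the bumps.
This proves the claim.

If $I_j$ is positive, define
$g_\varepsilon=(1-\varepsilon)(g_0\vee\mathrm{id})+\varepsilon b_j$ on
$[c_{j-1},c_j]$, where $b_j$ is an automorphism of this interval moving all
its interior points up. Proceed dually if $I_j$ is negative, and extend
periodically. Then $g_\varepsilon$ is within $2\varepsilon$ of $g_0$, and it
has the sign of $I_j$ throughout $(c_{j-1},c_j)$. Map a fundamental interval
of $g$ in $I_j$ monotonically onto a fundamental interval of $g_\varepsilon$
in $(c_{j-1},c_j)$, and extend equivariantly to $I_j$. Send everything between
$I_j$ and $I_{j+1}$ to $c_j$, where $I_{m+1}=hI_1$. Extending by
$\pi h=h_0\pi$ gives the required $\pi$.
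\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\mathbf G$ be periodic of type $(\rho,s)$, and let $f\in\HH$ have type
$(\rho,s')$ with $s'\le s$. Then $\mathbf H_f\in V(\mathbf G)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:approx} to $(\overline\Omega,u,z)$. Each $\pi_n(\Omega)$
is dense in $\R$. Say that a sequence $(x_n)$ in $\Aut(\overline\Omega)$
\emph{tends to} $x\in\Aut(\R)$ if
\[
\pi_n\alpha_n\to t\quad\text{implies}\quad\pi_nx_n\alpha_n\to xt.
\]
By monotonicity, it is enough that for each $t$ in a dense set there is one
sequence $(\alpha_n)$ for which both limits hold. It follows that tending is
compatible with inverses, and it is clearly compatible with products, joins
and meets. The constant sequences $u$ and $z$ tend to $f$ and $z_0$.

We show that each $x\in\HH$ is the limit of a sequence in $G$. For rational
$t\in[0,1)$ choose $\alpha_n(t),\beta_n(t)\in\Omega$ with
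$\pi_n\alpha_n(t)\to t$ and $\pi_n\beta_n(t)\to xt$. Given finitely many such
points $t_1<\dots<t_k$, for all large $n$ we have
\[
\alpha_n(t_1)<\dots<\alpha_n(t_k)<z\alpha_n(t_1),\qquad
\beta_n(t_1)<\dots<\beta_n(t_k)<z\beta_n(t_1).
\]
By (P) and a diagonal choice, there are $x_n\in G$ such that, for every $t$,
we have $x_n\alpha_n(t)=\beta_n(t)$ for all large $n$. Since $x_n$ commutes
with $z$, the sequences $z^j\alpha_n(t)$ verify the criterion at all rational
points. So $(x_n)$ tends to $x$.

Now let $w(y_1,\dots,y_k,u)=e$ hold in $\mathbf G$. Every value of $w$ in
$\mathbf H_f$ is a limit of the constant sequence $e$, and so it is $e$.
\end{proof}

The next lemma limits what can be obtained from a frame.

\begin{lemma}\label{lem:factor}
Let $\mathbf S$ be a subalgebra of the algebra of a frame $(\Theta,u,z)$ of
type $\tau$, with $\Theta$ dense and complete. Let $\mathbf P$ be a top
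component of $\mathbf S$, acting on $\Omega$. Then the type of $\mathbf P$ is
at most $\tau$. If $\mathbf P$ is periodic with period $w$, then there is a
monotone $S$-equivariant map $\pi\colon\Theta\to\overline\Omega$ whose image
contains $\Omega$, such that $\pi z=w^n\pi$ for some $n\ge1$.
\end{lemma}

\begin{proof}
We may assume that $\mathbf P$ is not regular. Let $w$ be its period, or the
identity if it is doubly transitive. Let $M\subseteq S$ be the stabiliser of a
point of $\Omega$. Suppose that $M$ fixes no point of $\Theta$. By compactness
of $[\theta_0,z\theta_0]$, a finite join of positive elements of $M$ moves
every point of this interval, hence every point of $\Theta$. That join is
coterminal, so $u\in M$, which is false. Thus $M$ fixes some
$\theta\in\Theta$, and by maximality it is the stabiliser of $\theta$. We
identify $\Omega$ with the orbit $S\theta$.

Define $\pi(\theta')=\sup\{\alpha\in\Omega:\alpha\le\theta'\}$, with the
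supremum taken in $\overline\Omega$. This map is monotone, equivariant, and
the identity on $\Omega$. The stabiliser of $\alpha\in\Omega$ fixes $z\alpha$,
hence also $\pi z\alpha$. So $\pi z\alpha=w^n\alpha$ for some $n\in\Z$, and by
transitivity the same $n$ works for all $\alpha$. If
$\alpha<\pi\theta'<\beta$ with $\alpha,\beta\in\Omega$, then
$\alpha<\theta'<\beta$, and so $w^n\alpha\le\pi z\theta'\le w^n\beta$. By
density, $\pi z=w^n\pi$. Since $z$ is coterminal, so is $w^n$. Hence
$\mathbf P$ is periodic and $n\ge1$.

By Lemma~\ref{lem:easy}, the rotation number of $\mathbf P$ is $n$ times that
of the frame. Points witnessing the index of $\mathbf P$ can be chosen in
$\Omega$, and their nonzero signs are the same in $\Theta$. So the index of
$\mathbf P$ is at most that of the frame.
\end{proof}

To handle ultraproducts we need limits of types. Put $\rot(\rho,s)=\rho$,
$\rot\reg_n=\infty$ for all $n\le\infty$, and $\rot\top=0$.

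\begin{defin}\label{def:limit}
Let $(\tau_i)_{i\in I}$ be a family of types and $U$ an ultrafilter on $I$.
If almost all $\tau_i$ equal $\tau$, the \emph{limit} of the family is $\tau$.
Otherwise let $\rho=\lim_U\rot\tau_i\in[0,\infty]$. The limit is then
\begin{itemize}
\item $\top$ if $\rho=0$, and $\reg_\infty$ if $\rho=\infty$;
\item $(\rho,\omega)$ if $\rho$ is irrational;
\item $(\rho,+)$, $(\rho,-)$ or $(\rho,\omega)$ if $\rho$ is a positive
rational and almost all $\rot\tau_i$ are, respectively, greater than, smaller
than or equal to $\rho$.
\end{itemize}
A subset of $\TT$ is \emph{closed} if it contains all limits of families of
its members.
\end{defin}

\begin{lemma}\label{lem:ultra}
Let $\mathbf A$ be an ultraproduct of primitive algebras $\mathbf G_i$ of
types $\tau_i$, and let $\tau$ be the limit of these types.
\begin{enumerate}
\item $\mathbf A$ has a top component of type $\tau$.
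\item Every primitive algebra in $HS(\mathbf A)$ has type at most $\tau$.
\item If $\tau$ is a circle type, then $\mathbf A$ embeds in the algebra of a
dense complete frame of type $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf G_i$ act on $\Omega_i$, with unit $u_i$ and, if periodic, with
period $z_i$ and rotation number $\rho_i$. We may assume that all
$\mathbf G_i$ fall under the same case of Proposition~\ref{prop:mcc}. If
$\tau=\reg_n$ with $n$ finite, then $\mathbf A\cong(\Z,n)$, and the claims are
clear. Three cases remain.

(i) Let $\tau=\reg_\infty$. If the $\mathbf G_i$ are regular, normalise $u_i$
to $1$ and put $d(x)=\lim_Ux_i$. If they are periodic, then
$\lim_U\rho_i=\infty$. In that case choose base points $\alpha_i\in\Omega_i$
and put $d(x)=\lim_U\fl{x_i\alpha_i}/\rho_i$. In both cases $d$ is a
homomorphism $\mathbf A\to(\R,1)$ with dense image and small kernel. For
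periodic $\mathbf G_i$ this follows from~\eqref{eq:floor} and transitivity.
So (1) holds. By Lemma~\ref{lem:small}, every top component of a subalgebra of
$\mathbf A$ is an image of a subgroup of $\R$, which gives (2).

(ii) Let $\tau=\top$. Only (1) needs proof. Let $\Omega$ be the convex hull of
an orbit of $u$ in $\prod\Omega_i/U$. Either the $\mathbf G_i$ are doubly
transitive, or they are periodic and $u^k\le z=(z_i)/U$ for all $k$. In both
cases any increasing pair in $\Omega$ is mapped to any other by some $x$ in
the full ultraproduct. For large $k$ the element $(x\vee u^{-k})\wedge u^k$ of
$A$ does the same. So the image of $\mathbf A$ in $\Aut(\Omega)$ is doubly
transitive.

(iii) Let $\tau=(\rho,s)$. Then the $\mathbf G_i$ are periodic, and each of
$u$ and $z=(z_i)/U$ lies below a power of the other. Let $\Theta$ be the
convex hull of an orbit of $z$ in $\prod\overline{\Omega}_i/U$. An element of
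$G_i$ is determined by its restriction to one period, so $A$ acts faithfully
on $\Theta$. The set $\Omega=\Theta\cap\prod\Omega_i/U$ is dense in $\Theta$.
An element of the full ultraproduct that maps some point of $\Theta$ into
$\Theta$ is bounded by powers of $z$, and so belongs to $A$. Hence (P) holds,
and $\mathbf A$ is periodic with frame $(\overline\Theta,u,z)$.

We compute the type of $(\Theta,u,z)$. If $p/q<\rho$, then $u_i^q\ge z_i^p$
for almost all $i$, and dually. So the rotation number is $\rho$. Let $\rho$
be rational. If $\rho_i>\rho$ for almost all $i$, then all signs are $+$, and
dually. If $\rho_i=\rho$ for almost all $i$, note that the occurrence of a
given sign, or of an alternating sequence of a given length, is a first order
condition whose witnesses can be translated close to a base point. So the
index is the one given by Definition~\ref{def:limit}. This proves (1) and (3),
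and (2) follows by Lemma~\ref{lem:factor}.
\end{proof}

\begin{theorem}\label{thm:types}
All primitive algebras of a given type $\tau$ generate the same variety
$\cV_\tau$, and
\[
\cV_\sigma\subseteq\cV_\tau\quad\text{if and only if}\quad\sigma\le\tau.
\]
In particular, two simple pseudo MV-algebras satisfy the same identities if
and only if they have the same type. Moreover, the algebra of any frame of
type $\tau$ belongs to $\cV_\tau$.
\end{theorem}

\begin{proof}
For regular types, the first statement and the inclusions are classical: every
infinite subalgebra of $[0,1]$ generates $\var{MV}$ (see~\cite{CDM}). For
$\top$ use Proposition~\ref{prop:dh}. For a circle type $\tau$,
Lemmas~\ref{lem:real} and~\ref{lem:transfer} show that every periodic algebra
of type $\tau$ generates $V\{\mathbf H_f:f\text{ has type }\tau\}$, and that
this variety contains the algebras of all frames of type $\tau$.

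Let $f$ have type $(n\rho,s')$, where $s'\le s$. Then $\mathbf H_f$ is a
subalgebra of the algebra of $(\R,f,z_0^n)$, a frame of type $(\rho,s')$. With
Lemma~\ref{lem:transfer} we get
$\cV_{(n\rho,s')}\subseteq\cV_{(\rho,s')}\subseteq\cV_{(\rho,s)}$. If $f$ is
the translation by $\rho$, then its type is at most $(\rho,s)$, and
$\mathbf H_f$ contains $(\R,\rho)$. So
$\cV_{\reg_\infty}\subseteq\cV_{(\rho,s)}$. Thus $\sigma\le\tau$ implies
$\cV_\sigma\subseteq\cV_\tau$. The converse follows from J\'onsson's Lemma and
Lemma~\ref{lem:ultra}(2), applied to an ultrapower of a primitive algebra of
type $\tau$.
\end{proof}

\section{Spectra of varieties}\label{sec:spectra}

\begin{defin}
The \emph{spectrum} $\Sp(\cV)$ of a variety $\cV\subseteq\PMV$ is the set of
types of its primitive members. For a closed down-set $X\subseteq\TT$, we put
$\cS(X)=\bigvee_{\tau\in X}\cV_\tau$, and we let $\cT(X)$ be the class of
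algebras all of whose top components have their type in $X$.
\end{defin}

By Theorem~\ref{thm:types}, a primitive algebra belongs to $\cV$ exactly when
its type belongs to $\Sp(\cV)$.

\begin{lemma}\label{lem:generate}
For any class $\mathcal K$ of algebras, $\Sp(V(\mathcal K))$ is the least
closed down-set containing the types of all top components of members of
$\mathcal K$.
\end{lemma}

\begin{proof}
A spectrum is a down-set by Theorem~\ref{thm:types}, and it is closed by
Lemma~\ref{lem:ultra}(1). Conversely, let $X$ be a closed down-set containing
the types in question, and let $\mathbf P\in V(\mathcal K)$ be primitive. The
transitive homomorphic images of members of $\mathcal K$ generate
$V(\mathcal K)$. So $\mathbf P\in HS(\mathbf B)$ for an ultraproduct
$\mathbf B$ of such images $\mathbf B_i$. By Lemma~\ref{lem:small}, each
$\mathbf B_i$ has a primitive quotient $\mathbf P_i$ with small kernel, and
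the type of $\mathbf P_i$ is in $X$. The natural map from $\mathbf B$ to the
ultraproduct $\mathbf A$ of the $\mathbf P_i$ has small kernel as well. By
Lemma~\ref{lem:small} again, $\mathbf P\in HS(\mathbf A)$. By
Lemma~\ref{lem:ultra}(2), the type of $\mathbf P$ is in $X$.
\end{proof}

\begin{theorem}\label{thm:spectra}
The map $\Sp$ is a complete lattice homomorphism from $\Lambda(\PMV)$ onto the
lattice of closed down-sets of $\TT$. The varieties with spectrum $X$ form the
interval $[\cS(X),\cT(X)]$. Moreover:
\begin{enumerate}
\item $X\mapsto\cS(X)$ is an order isomorphism onto the poset of varieties
generated by simple algebras.
\item $X\mapsto\cT(X)$ is an order isomorphism onto the poset of top
varieties.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\Sp$ preserves intersections, and it preserves arbitrary joins by
Lemma~\ref{lem:generate}. The same lemma, with Theorem~\ref{thm:types}, shows
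that $\cS(X)$ and $V(\cT(X))$ have spectrum $X$. Every variety with spectrum
$X$ contains $\cS(X)$ and is contained in $\cT(X)$. Hence $\cT(X)$ is a
variety, and the interval is as stated.

The top variety of $\cV$ is $\cT(\Sp(\cV))$, which gives (2). For (1), simple
algebras are primitive, so a variety $\cV$ generated by them equals
$\cS(\Sp(\cV))$. Conversely, every type other than $\top$ is the type of a
simple algebra. Since $\top$ is a limit of circle types, $\cV_\top$ is
generated by simple algebras too.
\end{proof}

Unwinding Definitions~\ref{def:types} and~\ref{def:limit}, we obtain the
following list of spectra. There is $\TT$ itself, the spectrum of $\PMV$
alone. There are the finite sets of types $\reg_n$, $n<\infty$, closed under
divisors, familiar from Komori's theorem. Every other spectrum consists of all
regular types together with a possibly empty down-set of circle types, subject
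to three conditions.
\begin{itemize}
\item Its rotation numbers form a closed subset $R$ of $[0,\infty)$ not
containing $0$.
\item If $R$ accumulates at a rational $r$ from the right, then $(r,+)$ is
present. If it accumulates from the left, then $(r,-)$ is present.
\item If infinitely many types $(r,s)$ with the same $r$ are present, then so
is $(r,\omega)$.
\end{itemize}

\begin{example}
The set of all regular types gives the top variety $\var M$ of algebras whose
maximal convex $\ell$-subgroups are all normal, studied in~\cite{DH07,DDT08}.
The least nonempty spectrum gives $\cT(\{\reg_1\})=\PPMV$. Indeed, in a
perfect algebra every element outside the kernel filter has square $0$, so the
only top component is $(\Z,1)$. Conversely, a transitive member of
$\cT(\{\reg_1\})$ maps onto $(\Z,1)$ with small kernel. If $x,y\in[u^{-1},e]$
are sent to $-1$ and $0$, then $y^{-1}xu\le u$, that is, $x\le y$. So this
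member is perfect.
\end{example}

\section{Varieties determined by their spectra}\label{sec:rigid}

\begin{defin}
A type is \emph{flexible} if it is $\top$ or a circle type with index $+$, $-$
or $\omega$. A spectrum $X$ is \emph{rigid} if every member of $X$ lies below
a flexible member of $X$.
\end{defin}

Note that every type with irrational rotation number is flexible.

\begin{lemma}\label{lem:rigid}
If $X$ is rigid, then $\cS(X)=\cT(X)$.
\end{lemma}

\begin{proof}
We may assume that $\top\notin X$. Let $\mathbf G\in\cT(X)$ be transitive on
$\Delta$. Take $\mathbf G/N$ and $\pi\colon\Delta\to\Omega$ as in
Lemma~\ref{lem:small}. The type of $\mathbf G/N$ lies below some flexible
$(\rho,s)\in X$. We show that $\mathbf G\in\cV_{(\rho,s)}$.

If $\mathbf G/N$ is periodic with period $w$ and rotation number $n\rho$, let
$\Theta=\overline\Omega$ and $\zeta=w^n$. If it is regular, let $\Theta=\R$
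and let $\zeta$ be the translation by $u/\rho$. In both cases $G$ acts on
$\Theta$ commuting with $\zeta$, and the frame $(\Theta,u,\zeta)$ has rotation
number $\rho$ and index at most $s$.

Put $\epsilon=-1$ if $s=+$, and $\epsilon=1$ otherwise. Order $\Delta\times\Z$
by comparing lexicographically, from the left, the triples
\[
(\zeta^k\pi\delta,\ \epsilon k,\ \delta)
\]
attached to its points $(\delta,k)$. Let $G$ act on the first coordinate of
$\Delta\times\Z$, and put $z(\delta,k)=(\delta,k+1)$. All these maps preserve
the order, and $z$ commutes with $G$. Each set $\Delta\times\{k\}$ is ordered
as $\Delta$ is, so $G$ acts as an $\ell$-subgroup. The map
$(\delta,k)\mapsto\zeta^k\pi\delta$ is monotone, commutes with $u$, and
carries $z$ to $\zeta$. Hence $(\Delta\times\Z,u,z)$ is a frame with rotation
number $\rho$, and $\mathbf G$ embeds in its algebra.

If $s=\omega$, the index of this frame is certainly at most $s$. Otherwise
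$\rho=p/q$ and $s\in\{+,-\}$. A point whose image in $\Theta$ has nonzero sign
has that sign, which is $s$. If the image has sign $0$, then
$u^q(\delta,k)=(u^q\delta,k)$ and $z^p(\delta,k)=(\delta,k+p)$ are compared by
$\epsilon k$ and $\epsilon(k+p)$, so the sign is again $s$. Thus the frame has
type at most $(\rho,s)$, and Theorem~\ref{thm:types} applies.
\end{proof}

For the converse we use restricted wreath products, which are close relatives
of kites. Let $\mathbf P$ be primitive on $\Omega$, and let $L$ be an
$\ell$-subgroup of some $\Aut(\Delta)$. Order $\Delta\times\Omega$
lexicographically, with $\Omega$ dominant. The algebra $L\Wr\mathbf P$
consists of the maps
\[
(\delta,\alpha)\mapsto(b(\alpha)\delta,\,x\alpha),
\]
where $x\in P$ and $b\colon\Omega\to L$ has finite support. We identify $P$
with the maps having trivial $b$, and take $u\in P$ as the unit. The maps with
$x=e$ form a small $\ell$-ideal $\bigoplus_\Omega L$, the \emph{base}, and the
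quotient by it is $\mathbf P$. We let $\Z$ act on itself by translations.

\begin{lemma}\label{lem:wreath}
If $X$ is not rigid, then $\Z\Wr\mathbf P\notin\cS(X)$ for some primitive
$\mathbf P\in\cS(X)$.
\end{lemma}

\begin{proof}
If all types in $X$ are regular, then $\cS(X)\subseteq\var{MV}$, and we take
$\mathbf P=(\Z,1)$. Otherwise $X$ contains a circle type $(r,s)$ lying below
no flexible member of $X$. Then $r$ is rational, and $s$ is $0$ or a positive
integer. Choose $f\in\HH$ of type $(r,s)$. If $s\ne0$, insert fixed points
into the runs, so that $[0,1)$ contains infinitely many points of sign $0$
with a punctured neighbourhood of sign $+$, and infinitely many with a
punctured neighbourhood of sign $-$. This does not affect the index. Put
$\mathbf W=\Z\Wr\mathbf H_f$, and suppose that $\mathbf W\in\cS(X)$.

Since $\mathbf W$ is transitive, it is an image of a subalgebra $\mathbf S$ of
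an ultraproduct of primitive algebras with types in $X$. The limit $\tau$ of
these types is in $X$, and $(r,s)\le\tau$ by Lemma~\ref{lem:ultra}(2). So
$\tau$ is not flexible, and its index is $0$ or a positive integer. If $s=0$,
this index is $0$, since otherwise $(r,+)\in X$. By Lemma~\ref{lem:ultra}(3),
$\mathbf S$ lies in the algebra of a dense complete frame $(\Theta,u,z)$ of
type $\tau$. By Lemma~\ref{lem:factor} there is a monotone surjection
$\pi\colon\Theta\to\R$, equivariant for $S\to W\to\HH$, with $\pi z=\pi+n$.
Write $\rot\tau=r/n=p/q$, and put $v=u^q$. Signs in $\Theta$ compare $v$ with
$z^p$, and signs in $\R$ compare $f^q$ with $z_0^{np}$.

We claim that there are $t_+,t_-\in\R$ of sign $0$, and $0<\delta<1/2$, such
that
\begin{equation}\label{eq:sides}
\begin{aligned}
v\theta&\ge z^p\theta&&\text{if $\pi\theta$ is within $\delta$ of $t_++\Z$},\\
v\theta&\le z^p\theta&&\text{if $\pi\theta$ is within $\delta$ of $t_-+\Z$}.
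\end{aligned}
\end{equation}
For $s=0$ this is trivial. Let $s\neq0$, and consider the points $t\in[0,1)$
of sign $0$ with a punctured neighbourhood of sign $+$. Suppose that for each
of them $\pi^{-1}(t+\Z)$ contains a point of sign $-$. Translating by powers
of $z$, we find negative points over infinitely many points of $[0,n)$. By
Lemma~\ref{lem:easy}(3), any two of these are separated by a positive point.
Then $\tau$ has index $\omega$ by Lemma~\ref{lem:alt}, a contradiction. So
some such $t$ can serve as $t_+$, and $t_-$ is found dually.

Let $b$ be the characteristic function of $\{t_+\}$. Define $\bar x,\bar y\in
W$ by
\[
\bar x(m,t)=(m+b(t),\ t+t_--t_+),\qquad
\bar y=(v^{-1}\bar x^{-1}v\bar x)\vee e.
\]
Applying $\bar x$, $v$, $\bar x^{-1}$ and $v^{-1}$ in turn gives
\[
(0,t_+)\mapsto(1,t_-)\mapsto(1,t_-+np)\mapsto(1,t_++np)\mapsto(1,t_+).
\]
So $\bar y$ moves $(0,t_+)$ up. Lift $\bar x$ to $x\in S$, and put
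$y=(v^{-1}x^{-1}vx)\vee e$. If $\pi\theta$ is within $\delta$ of $t_++\Z$,
then $\pi x\theta$ is within $\delta$ of $t_-+\Z$. By~\eqref{eq:sides},
\[
x^{-1}vx\theta\le x^{-1}z^px\theta=z^p\theta\le v\theta,
\]
so $y$ fixes $\theta$.

Now take $\bar c,\bar c'\in\HH\subseteq W$ with $\bar c\wedge\bar c'=e$, such
that $\bar c$ moves $t_+$, and $\bar c'$ moves every point that is not within
$\delta$ of $t_++\Z$. Lift them to $c,c'\in S$. After dividing both lifts by
their meet, we have $c\wedge c'=e$. If $\pi\theta$ is not within $\delta$ of
$t_++\Z$, then $c'$ moves $\theta$, so $c$ fixes it. Therefore $y\wedge c=e$.
But $\bar y\wedge\bar c$ moves $(0,t_+)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $X$ be a closed down-set of $\TT$. If $X$ is rigid, then exactly one
variety of pseudo MV-algebras has spectrum $X$. Otherwise $\Lambda(\var{LG})$
order-embeds into $[\cS(X),\cT(X)]$, so continuum many varieties have spectrum
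$X$.
\end{theorem}

\begin{proof}
The first part is Lemma~\ref{lem:rigid}. Let $X$ be not rigid, and take
$\mathbf P$ from Lemma~\ref{lem:wreath}. For
$\mathcal U\in\Lambda(\var{LG})$, let $\mathcal W(\mathcal U)$ be the class of
algebras $\mathbf G$ having a small $\ell$-ideal $N\in\mathcal U$ with
$\mathbf G/N\in\cS(X)$. This class is closed under homomorphic images,
subalgebras and products, so it is a variety. It contains $\cS(X)$, it is
contained in $\cT(X)$ by Lemma~\ref{lem:small}, and it is monotone in
$\mathcal U$. It remains to show that
\[
L\Wr\mathbf P\in\mathcal W(\mathcal U)\quad\text{if and only if}\quad
L\in\mathcal U.
\]
If $L\in\mathcal U$, take the base as $N$. Conversely, let $N$ witness the
membership. By Lemma~\ref{lem:small}, $N$ is contained in the base. Since $P$
is transitive, $N=\bigoplus_\Omega K$ for an $\ell$-ideal $K$ of $L$, and
$K\in\mathcal U$. The quotient by $N$ is $(L/K)\Wr\mathbf P$. If $K\ne L$, it
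contains $\Z\Wr\mathbf P$, contrary to Lemma~\ref{lem:wreath}. So $L=K$.
\end{proof}

\begin{cor}
Let $f\in\HH$ have irrational rotation number $\rho>0$. An algebra belongs to
$V(\mathbf H_f)$ if and only if each of its top components is regular, or is
periodic with rotation number in $\{\rho,2\rho,3\rho,\dots\}$. In particular,
$\PPMV\subseteq\var M\subseteq V(\mathbf H_f)$.
\end{cor}

\begin{proof}
The spectrum is the down-set generated by $(\rho,\omega)$, which is rigid.
\end{proof}

\section{Finite bases and proper varieties}\label{sec:bases}

\begin{theorem}\label{thm:basis}
A top variety $\cT(X)$ is finitely based if and only if $\TT\setminus X$ is
closed. In particular, $\var M$ is not finitely based.
\end{theorem}

\begin{proof}
Since $\PMV$ is finitely based, a subvariety is finitely based exactly when
its complement in $\PMV$ is closed under ultraproducts. Let $\TT\setminus X$
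be closed, and take algebras $\mathbf A_i\notin\cT(X)$. Each has a top
component $\mathbf P_i$ with type outside $X$. An ultraproduct of the
$\mathbf A_i$ maps onto the ultraproduct of the $\mathbf P_i$, which by
Lemma~\ref{lem:ultra}(1) has a top component with type outside $X$.

Conversely, suppose that types outside $X$ have a limit in $X$. Primitive
algebras of these types are not in $\cT(X)$, but their ultraproduct is, by
Lemma~\ref{lem:ultra}(2). The last claim follows because $\reg_\infty$ is a
limit of circle types.
\end{proof}

For $n\ge1$, let $\var B_n$ be the variety of algebras $(G,u)$ such that
\[
x^{-1}y^{-1}xy\le u^n\qquad\text{for all }x,y\in G.
\]
The estimate in the next lemma is a classical one, of Milnor--Wood type
(see~\cite{EHN81}). We include its short proof.

\begin{lemma}\label{lem:comm}
$\mathbf H_f\in\var B_n$ if and only if $f^nt\ge t+2$ for all $t\in\R$.
\end{lemma}

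\begin{proof}
We show that $\sup\{x^{-1}y^{-1}xyt:x,y\in\HH\}=t+2$. Put $t_0=t$, $t_1=yt_0$,
$t_2=xt_1$, $t_3=y^{-1}t_2$ and $t_4=x^{-1}t_3$. The displacement of an
element of $\HH$ varies by less than $1$, so
\[
t_4-t_0=\bigl((yt_0-t_0)-(yt_3-t_3)\bigr)
+\bigl((xt_1-t_1)-(xt_4-t_4)\bigr)<2.
\]
By (P), for small $\varepsilon>0$ there are $x,y\in\HH$ for which
$t_1,\dots,t_4$ exceed $t$ by $1-3\varepsilon$, $1-2\varepsilon$,
$1-\varepsilon$ and $2-4\varepsilon$, respectively.
\end{proof}

\begin{theorem}\label{thm:proper}
A variety of pseudo MV-algebras is proper if and only if it is contained in
some $\var B_n$. The varieties $\var B_n$ form a strictly increasing chain.
Each of them is a finitely based top variety, generated by the simple algebras
$\mathbf H_f$ with $f^n\ge z_0^2$. In particular, $\PMV$ has no maximal proper
subvariety.
\end{theorem}

\begin{proof}
Put
\[
Y_n=\{\tau\in\TT:\rot\tau>2/n\}\cup\{(2/n,0),(2/n,+)\}.
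\]
This is a rigid closed down-set with closed complement. A coterminal
$f\in\HH$ has its type in $Y_n$ exactly when $f^n\ge z_0^2$. So by
Lemma~\ref{lem:comm}, the spectrum of $\var B_n$ has the same circle types as
$Y_n$. Being a down-set, it therefore contains all regular types and omits
$\top$. Hence $\Sp(\var B_n)=Y_n$. By Theorem~\ref{thm:rigid} we have
$\var B_n=\cS(Y_n)=\cT(Y_n)$, and by Theorem~\ref{thm:basis} this variety is
finitely based. The sets $Y_n$ are proper and strictly increasing.

If $\cV$ is proper, then $\top\notin\Sp(\cV)$. Since $\Sp(\cV)$ is closed, its
rotation numbers are bounded away from $0$. So $\Sp(\cV)\subseteq Y_n$ for
some $n$, and $\cV\subseteq\cT(Y_n)=\var B_n$.
\end{proof}

\section{Perspectives}

Two questions are left open by these results.

\subsection{Inside the intervals}
Theorem~\ref{thm:rigid} says which intervals are nontrivial, but does not
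describe them. For the spectrum $\{\reg_1\}$ this is the problem of describing
the perfectly generated varieties, of which~\cite{BK} settles the part
generated by kites. Once a spectrum contains a flexible type, all its
varieties contain $\var M$, by Lemma~\ref{lem:rigid}. The remaining freedom
then comes from rational rotation numbers with index $0$ or a positive
integer. Can it be described in terms of subvarieties of $\var M$?

\subsection{Explicit bases}
The proof of Theorem~\ref{thm:basis} rests on compactness and produces no
identities. It would be useful to have explicit bases for all finitely based
top varieties, and to know the complexity of their equational theories.

\end{document}
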